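\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\spr}{spr}
\let\epsilon\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp conditions for diffusive decay in multi-component reaction-diffusion-advection systems with different velocities: a delay in logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Rijk and Schneider proved that small, localized solutions of reaction-diffusion-advection systems with distinct velocities are global and decay diffusively if all critical nonlinear terms are marginal and of mixed or Burgers' type. We characterize, for any number of components, all smooth nonlinearities for which their pointwise estimate holds, without its logarithmic loss, on the largest possible space of initial data. The criterion is the stability of a cubic system with proportional delay in the variable $\log t$. For integrable data we also admit arbitrary quadratic mixed terms and identify the threshold for stability: a nonlinear spectral radius less than one is sufficient, and a radius at most one is necessary. The thresholds are explicit for cooperative cubic couplings. A three-component example shows that in general they are not determined by the matrix of cubic coefficients.
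\end{abstract}

\section{Introduction}

Let $n\ge2$. This paper concerns the reaction-diffusion-advection system
\begin{align}\label{RDA}
\partial_tu_i=d_i\partial_{xx}u_i+c_i\partial_xu_i+f_i(u,\partial_xu),\qquad i=1,\dots,n,\quad t\ge0,\ x\in\R.
\end{align}
Throughout, $d_i>0$, the velocities $c_i\in\R$ are pairwise different, and $f\in C^4(\R^n\times\R^n,\R^n)$ vanishes at the origin together with its derivative. We ask for which $f$ small, localized solutions decay like solutions of the linear system. By Taylor's theorem,
\begin{align}\label{taylor}
\begin{split}
f_i(u,p)={}&\sum_j\alpha_{ij}u_j^2+\sum_{j<k}q_{ijk}u_ju_k+\sum_j2\gamma_{ij}u_jp_j+\sum_j\beta_{ij}u_j^3\\
&+O\Big(\sum_{j\ne k}|u_j|\big(|p_k|+|u||u_k|\big)+|u|^4+|p|^2\Big).
\end{split}
\end{align}
We set $q_{ikj}=q_{ijk}$. The four sums contain the \emph{pure squares}, the \emph{quadratic mixed terms}, the \emph{Burgers' terms} and the \emph{pure cubes}. In the language of~\cite{BKL}, the first two kinds are relevant and the last two are marginal. In a scalar equation, both $u^2$ and $u^3$ cause small positive solutions to blow up~\cite{Fuj,Hay}.

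De Rijk and Schneider~\cite[Theorem~1.1]{RS2} proved global existence and pointwise diffusive decay when $\alpha$, $q$ and $\beta$ all vanish. They left open the inclusion of quadratic mixed terms for $n>2$ and, more broadly, the characterization of the admissible nonlinearities~\cite[\S5]{RS2}. We address both questions.

We measure initial data in the norms
\begin{gather*}
\|u_0\|_*=\|(1+|x|)u_0\|_\infty+\|(1+|x|)\partial_xu_0\|_\infty,\\
\|u_0\|_Y=\|u_0\|_*+\sup_{r>0}\Big|\int_{-r}^ru_0\de x\Big|,\qquad \|u_0\|_X=\|u_0\|_*+\|u_0\|_1.
\end{gather*}
We call~\eqref{RDA} \emph{$Y$-stable} if there are $C_*,\delta_0>0$ such that every $u_0$ with $\delta:=\|u_0\|_Y\le\delta_0$ generates a global solution, classical for $t>0$, with
\begin{align}\label{decay}
|u_i(x,t)|+\sqrt{1+t}\,|\partial_xu_i(x,t)|\le\frac{C_*\delta}{1+|x+c_it|+\sqrt t},\qquad x\in\R,\ t>0,\ i=1,\dots,n.
\end{align}
We call~\eqref{RDA} \emph{$X$-stable} if the same holds with $\delta:=\|u_0\|_X$ and, in addition, $\|u(t)\|_1\le C_*\delta$ for all $t$. The space $Y$ cannot be enlarged: by Lemma~\ref{lem:lin}, a solution of the linear system that obeys a bound of the form~\eqref{decay} has its initial value in $Y$.

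Our criteria involve the effective cubic coefficients
\begin{align*}
B_{ij}=\beta_{ij}+\sum_{k\ne j}\frac{q_{ijk}\gamma_{kj}}{c_j-c_k},\qquad b_{ij}=a_jB_{ij},\qquad a_j=\frac1{4\sqrt3\,\pi d_j},
\end{align*}
and the \emph{delay system}
\begin{align}\label{P}
m=F+\B[m^3],\qquad \B[h]_i(\tau)=b_{ii}\int_0^\tau h_i\de\sigma+\sum_{j\ne i}b_{ij}\int_0^{\tau/2}h_j\de\sigma.
\end{align}
Here $m(\tau),F(\tau)\in\R^n$, and the cube is taken componentwise. We say that~\eqref{P} has \emph{finite gain} if there is a constant $C$ such that $\|m\|_\infty\le C\|F\|_\infty$ for all $\Theta>0$ and all $m,F\in L^\infty((0,\Theta),\R^n)$ satisfying~\eqref{P}.

\begin{theorem}\label{thm:Y}
System~\eqref{RDA} is $Y$-stable if and only if $\alpha=0$, $q=0$ and~\eqref{P} has finite gain.
\end{theorem}

Quadratic mixed terms become admissible when the data are integrable. Let $J$ be the set of indices of the nonzero columns of $B$, and consider the sign condition
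\begin{align}\label{S}
B_{jj}<0\qquad\text{for all }j\in J.
\end{align}
Assume~\eqref{S}. For $g\in L^1((0,\infty),\R^n)$ let $\Phi_jg$ be the solution of $m'=b_{jj}m^3+g_j$, $m(0)=0$. Define a nonlinear operator on $L^1$ and its spectral radius by
\begin{align*}
(\T g)_i(\tau)=\frac12\sum_{j\ne i}b_{ij}\,(\Phi_jg)(\tau/2)^3,\qquad
\|\T^N\|=\sup_{g\ne0}\frac{\|\T^Ng\|_1}{\|g\|_1},\qquad \rr=\lim_{N\to\infty}\|\T^N\|^{1/N}.
\end{align*}
The numbers $\|\T^N\|$ are finite by~\eqref{contr} below. They are submultiplicative, so the limit exists.

\begin{theorem}\label{thm:X}
If $\alpha=0$, condition~\eqref{S} holds and $\rr<1$, then~\eqref{RDA} is $X$-stable. Conversely, if~\eqref{RDA} is $X$-stable, then $\alpha=0$, condition~\eqref{S} holds and $\sup_N\|\T^N\|<\infty$. In particular, $\rr\le1$.
\end{theorem}

The criteria can often be read off from a matrix. Under~\eqref{S}, put $K_{ij}=B_{ij}/|B_{jj}|$ for $j\in J$ and $i\ne j$, and $K_{ij}=0$ otherwise. We write $|K|=(|K_{ij}|)$ and denote the spectral radius of a matrix by $\spr$.

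\begin{proposition}\label{prop:K}
\textup{(i)} If~\eqref{S} holds, then $\spr K\le\rr\le\spr|K|$.

\textup{(ii)} System~\eqref{P} has finite gain if $B=0$, and does not if some $B_{jj}$ is positive. If all $B_{jj}$ are negative, then $\spr|K|<2$ is sufficient and $\spr K<2$ is necessary for finite gain.
\end{proposition}

We have $\spr K=\spr|K|$ if the off-diagonal entries of $B$ are nonnegative, and also if $n=2$. For instance, the nonlinearity $f_i=-u_i^3+\sum_{j\ne i}K_{ij}u_j^3$ with $K_{ij}\ge0$ is $Y$-stable exactly when $\spr K<2$, whereas its threshold for $X$-stability is $\spr K=1$. In general, however, no condition on $B$ alone can replace our criteria.

\begin{proposition}\label{prop:ex}
Let $n=3$, $\kappa>0$ and
\[
f_1=-u_1^3+\kappa(u_2^3-u_3^3),\qquad f_2=-u_2^3+\kappa u_1^3,\qquad f_3=-u_3^3+\kappa u_1^3,
\]
so that $\spr K=0$ and $\spr|K|=\sqrt2\kappa$. If $d_2=d_3$, then~\eqref{RDA} is $X$-stable and $Y$-stable for every $\kappa$. If $d_2\ne d_3$ and $\kappa$ is sufficiently large, then it is neither.
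\end{proposition}

\subsection{Comparison with earlier results}

The hypothesis on $f$ in~\cite[Theorem~1.1]{RS2} is the case $\alpha=0$, $q=0$, $B=0$ of Theorem~\ref{thm:Y}. The data in~\cite{RS2} are small in the norm $\|(1+|k|)\hat u_0\|_1+\|(1+|k|)\partial_k\hat u_0\|_1$. This norm controls $\|u_0\|_Y$, because
\[
\int_{-r}^ru_0\de x=-\frac1\pi\int_\R\operatorname{Si}(rk)\,\partial_k\hat u_0(k)\de k
\]
and the sine integral $\operatorname{Si}$ is bounded. Hence Theorem~\ref{thm:Y} contains the existence and decay assertions of that result. It also removes the factor $\ln(2+t)$ from the pointwise bound on $\partial_xu_i$, as predicted in~\cite{RS2}.

For two components, quadratic mixed terms were treated in~\cite{RS1} for more strongly localized data. Theorems~1.2 and~1.3 there concern systems with $B=0$. Theorem~1.5 there concerns a model in which only $B_{11}$ is nonzero, and its sign condition is $B_{11}<0$. In all these cases $\T=0$, so the delay plays no role.

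\subsection{Relationship with other methods}

We work with pointwise estimates, as in~\cite{LZ,RS1}. Our normal form is a smoothed version of the one in~\cite{RS1}, and corresponds to the integration by parts in time in~\cite{RS2}. The space-time $L^1$ bound on quadratic mixed terms is a constant-coefficient form of the transversal interaction estimate of Bianchini and Bressan~\cite{BB}. For a scalar equation,~\eqref{P} reduces to the familiar amplitude equation for a marginal cubic term, see~\cite{BKL}. Slowly decaying tails created by waves of another family are known for viscous conservation laws~\cite{LZ,BPW}. Equations with proportional delay are classical under the name of pantograph equations~\cite{KM}. To our knowledge, their appearance in~\eqref{RDA} is new.

\subsection{Set-up}

Section~\ref{sec:ill} explains the origin of the delay, and \S\ref{sec:loc} records the local theory. In \S\ref{sec:delay} we study~\eqref{P} and prove Propositions~\ref{prop:K} and~\ref{prop:ex}. The sufficiency parts of both theorems are proved in \S\ref{sec:suff} and the necessity parts in \S\ref{sec:nec}. Remaining questions are collected in \S\ref{sec:out}.

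\section{Illustration of the main ideas}\label{sec:ill}

This section is heuristic and is not used in the proofs. Take $f_i=\sum_jB_{ij}u_j^3$. Near the line $x=-c_jt$, the component $u_j$ resembles a drifting heat kernel multiplied by a slowly varying mass $m_j(\log t)$. Thus $\int u_j^3\de x\approx a_jm_j^3/t$.

The term $B_{jj}u_j^3$ changes $m_j$ immediately. For $i\ne j$, the mass that $B_{ij}u_j^3$ creates at time $s$ lies at a distance of order $s$ from the centre of $u_i$. Diffusion needs a time of order $s^2$ to cover this distance. In the variable $\tau=\log t$ we therefore expect
\[
m_i'(\tau)=b_{ii}m_i(\tau)^3+\frac12\sum_{j\ne i}b_{ij}m_j(\tau/2)^3+F_i'(\tau),
\]
where $F(\tau)$ is the initial mass in $|x|\le\re^{\tau/2}$. This is~\eqref{P}.

The system is invariant under $(m,F)\mapsto(\delta m(\delta^2\cdot),\delta F(\delta^2\cdot))$. Making the data smaller thus slows the dynamics down without changing it. Estimate~\eqref{decay} corresponds to a bound on $m$. The $L^1$ norm also counts the mass that is still in transit, and $\T$ maps one generation of this mass to the next.

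\section{Local existence and uniqueness}\label{sec:loc}

From now on we translate time, so that $u_0$ is prescribed at $t=1$. Constants implied by $\lesssim$ and $\simeq$ depend only on the system, unless stated otherwise. Let $L_i=\partial_t-d_i\partial_{xx}-c_i\partial_x$ and
\begin{gather*}
G_i(x,t)=\frac{\re^{-(x+c_it)^2/(4d_it)}}{\sqrt{4\pi d_it}},\qquad \rho_i(x,t)=\max\{|x+c_it|,\sqrt t\},\\
[u]_T=\max_i\sup_{1\le t\le T}\big\|\rho_i\big(|u_i|+\sqrt t\,|\partial_xu_i|\big)(\cdot,t)\big\|_\infty.
\end{gather*}
Up to the value of the constant,~\eqref{decay} says that $[u]_\infty\le C_*\delta$.

\begin{proposition}\label{prop:loc}
Let $\|u_0\|_*<\infty$. Then~\eqref{RDA} has a unique maximal mild solution on an interval $[1,T_*)$ such that $[u]_T<\infty$ for $T<T_*$. It is classical for $t>1$. The function $T\mapsto[u]_T$ is continuous on $(1,T_*)$, satisfies $\lim_{T\downarrow1}[u]_T\lesssim\|u_0\|_*$, and is unbounded if $T_*<\infty$.
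\end{proposition}

\begin{proof}
For $k=0,1$ the map $t\mapsto\partial_x^kG_i(\cdot,t)$ is continuous from $(0,1]$ to $L^1((1+|x|)\de x)$, with norm $O(t^{-k/2})$. The map $u\mapsto(1+|x|)f(u,\partial_xu)\in L^\infty$ is Lipschitz on $\|\cdot\|_*$-bounded sets. The contraction principle therefore solves Duhamel's formula on an interval whose length depends only on a bound for $\|u_0\|_*$. The solution is $\|\cdot\|_*$-continuous for $t>1$, and it is classical there by interior parabolic regularity.
\end{proof}

\section{Analysis of the delay system}\label{sec:delay}

\subsection{Basic estimates}

Let $b<0$. A scalar solution of $m=F+\int_0^\tau(bm^3+g)$ satisfies
\begin{align}\label{sup}
\|m\|_\infty\le2\|F\|_\infty+\big(\|g\|_\infty/|b|\big)^{1/3},
\end{align}
since $|m-F|$ decreases whenever it exceeds $\|F\|_\infty+(\|g\|_\infty/|b|)^{1/3}$. If $m'=bm^3+g$ and $\tilde m'=b\tilde m^3+\tilde g$, multiplication of the difference by $\operatorname{sgn}(m-\tilde m)$ gives
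\begin{align}\label{contr}
|m-\tilde m|(\tau_2)+|b|\int_{\tau_1}^{\tau_2}|m^3-\tilde m^3|\le|m-\tilde m|(\tau_1)+\int_{\tau_1}^{\tau_2}|g-\tilde g|.
\end{align}
Under~\eqref{S}, it follows that $\T$ acts as a Lipschitz map on $L^1(0,\Theta)$, uniformly in $\Theta\le\infty$. For $j\in J$, both $(\Phi_jg)^3$ and $(\Phi_jg)'$ are integrable, so $\Phi_jg$ tends to zero at infinity.

If $m$ solves~\eqref{P} with $F$ absolutely continuous and $F(0)=0$, we define its \emph{input} $g$ by
\begin{align}\label{input}
g_i(\tau)=m_i'(\tau)-b_{ii}m_i(\tau)^3=F_i'(\tau)+\frac12\sum_{j\ne i}b_{ij}m_j(\tau/2)^3.
\end{align}
Under~\eqref{S} this reads $g=F'+\T g$. In that case $m$ does not blow up, since it extends from $[0,\tau]$ to $[0,2\tau]$ by solving scalar equations with $b_{ii}\le0$.

\begin{lemma}\label{lem:ISS}
Assume~\eqref{S} and $\rr<1$. If $m$ solves~\eqref{P} on $[0,\Theta]$ with $F$ absolutely continuous and $F(0)=0$, then $\sum_{j\in J}\|m_j^3\|_1\lesssim\|F'\|_1$, uniformly in $\Theta$.
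\end{lemma}

\begin{proof}
Fix $N$ with $\|\T^N\|\le\frac12$. Since $g-\T g=F'$ and $\T$ is Lipschitz, we have on $(0,\Theta)$
\[
\|g\|_1\le\|\T^Ng\|_1+\sum_{k<N}\|\T^kg-\T^k\T g\|_1\le\tfrac12\|g\|_1+C\|F'\|_1.
\]
Now apply~\eqref{contr} with $\tilde m=0$.
\end{proof}

A late forcing separates the iterates of $\T$. Below, functions are extended by zero to negative arguments.

\begin{lemma}\label{lem:sep}
Assume~\eqref{S}, and let $g^0\in L^1$ have compact support. Let $m$ solve~\eqref{P} with $F'=g^0(\cdot-\ell)$ and $F(0)=0$, and put $I_N=[\frac342^N\ell,\frac322^N\ell]$. For each $N\ge0$, as $\ell\to\infty$,
\[
\|g-(\T^Ng^0)(\cdot-2^N\ell)\|_{L^1(I_N)}+\sum_{j\in J}\|m_j-(\Phi_j\T^Ng^0)(\cdot-2^N\ell)\|_{L^\infty(I_N)}\to0.
\]
\end{lemma}

\begin{proof}
We show by induction that the first term tends to zero and that $m_j(\min I_N)\to0$ for $j\in J$. For $N=0$ both vanish, because $m=0$ on $[0,\ell]$. Suppose they tend to zero for some $N$. By~\eqref{contr}, the second term tends to zero, and so does the $L^1(I_N)$ distance between the corresponding cubes. Since $I_{N+1}=2I_N$, formula~\eqref{input} gives the first claim for $N+1$. The second follows from $\min I_{N+1}=\max I_N$ and the decay of $\Phi_j\T^Ng^0$ at infinity.
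\end{proof}

\subsection{Proof of Proposition~\ref{prop:K}}

By~\eqref{contr} and the decay of $\Phi_jg$,
\begin{align}\label{mass}
\|(\T g)_i\|_1\le\sum_j|K_{ij}|\,\|g_j\|_1,\qquad\int_0^\infty\T g=K\int_0^\infty g.
\end{align}
Iteration proves (i).

In (ii), the case $B=0$ is trivial. If $B_{jj}>0$, take $F=1_{\tau\ge\ell}\,e_j$, where $e_j$ is the $j$-th unit vector. For large $\ell$ the solution blows up before the delay takes effect at $\tau=2\ell$. Assume from now on that all $B_{jj}$ are negative.

Suppose $\spr|K|<2$. Choose $\vartheta<1$ and a positive vector $p$ with $\frac12|K|p\le\vartheta^3p$. By~\eqref{sup}, the numbers $H_j=|b_{jj}|\|m_j\|_\infty^3$ satisfy $H_i^{1/3}\le C\|F\|_\infty+(\frac12|K|H)_i^{1/3}$. Hence $(1-\vartheta)\max_i(H_i/p_i)^{1/3}\lesssim\|F\|_\infty$, and the gain is finite.

Conversely, suppose the gain is finite. Fix a large $W$. Call $h\in\R^n$ \emph{reachable} if, for some $\sigma\ge W$, there is a solution on $(0,\sigma+W)$ with $|F|\le1$ and with $|b_{jj}|m_j^3=h_j$ on $(\sigma,\sigma+W)$ for all $j$. The zero vector is reachable.

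Given a reachable $h$, continue the solution with $F=0$ up to $2\sigma+W$. On $(2\sigma,2\sigma+W)$ it satisfies $m_i'=b_{ii}m_i^3+\frac12(Kh)_i$. Because $(x-y)(x^3-y^3)\ge\frac14(x-y)^4$, it ends within $CW^{-1/2}$ of the equilibrium of this equation, where $C$ is independent of $h$ and of the starting value. For $\xi\in\R^n$, define $m$ on $(2\sigma+W,2\sigma+2W)$ by $|b_{jj}|m_j^3=(\frac12Kh+\xi)_j$. On this interval $F=m-\B[m^3]$ has derivative $\xi$, and hence
\[
|F|\le CW^{-1/2}+C|\xi|^{1/3}+W|\xi|.
\]
This is at most one if $W$ is large and $|\xi|\le\epsilon$ for a small fixed $\epsilon>0$. Thus every sum $\sum_{k<N}(K/2)^k\xi_k$ with $|\xi_k|\le\epsilon$ is reachable. Reachable vectors form a bounded set, so $\sum_k\|(K/2)^k\|<\infty$ and $\spr K<2$. \qed

\subsection{Proof of Proposition~\ref{prop:ex}}

We check the criteria of Theorems~\ref{thm:Y} and~\ref{thm:X}.

Let $d_2=d_3$. Then $(\T g)_2=(\T g)_3$ and $(\T^2g)_1=0$ for every $g$. Hence $\T^3=0$ and $\rr=0$. For solutions of~\eqref{P}, the argument for~\eqref{sup} gives $\|m_2-m_3\|_\infty\le2\|F_2-F_3\|_\infty$. Applying~\eqref{sup} to $m_1$, and then to $m_2$ and $m_3$, we obtain $\|m\|_\infty\lesssim\|F\|_\infty+\|m\|_\infty^{2/3}\|F\|_\infty^{1/3}$. So the gain is finite.

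Let $d_2\ne d_3$. We show that $\T$ steepens the leading edge of a suitable input. Here the implied constants are independent of $\kappa$, which is large. Put $\epsilon=\kappa^{-1/4}$ and $\vartheta=\kappa^{-1/2}$. We say that a scalar function $g\in L^1$ \emph{has an edge at} $\tau_0$ if $g\in C^2(0,\tau_0]$, $g(0+)=0$, $g'>0$ on $(0,\tau_0]$, and $\ell=g/g'$ satisfies
\[
|\ell'|\le\epsilon\ \text{ on }(0,\tau_0],\qquad(g^2\ell^3)(\tau_0)=\vartheta.
\]
A truncation of $\tau^{1/\epsilon}$ is an example. The function $g^2\ell^3$ increases from zero, with logarithmic derivative $(2+3\ell')/\ell$.

Let $g$ have an edge at $\tau_0$. On $(0,\tau_0]$ put $P=\int_0^\tau g$ and $L=P/g$. From $(g\ell)'=(1+\ell')g$ we get $|\ell/L-1|\le\epsilon$. Therefore $|L'|=|1-L/\ell|\le2\epsilon$ and $P^2L\lesssim\vartheta$. The solution of $m'=g-a_jm^3$, $m(0)=0$, satisfies $0\le m\le P$. Consequently,
\[
0\le(P-m)'\lesssim\vartheta g,\qquad0\le P-m\lesssim\vartheta P,\qquad|(P-m)''|\lesssim\vartheta g/L.
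\]
The odd operator $\T$ maps $(g,0,0)$ to $(0,\tilde g,\tilde g)$ and maps $(0,g,g)$ to $\pm(\tilde g,0,0)$. In both cases
\[
\tilde g(2\tau)=c\kappa P^3(1+\chi),\qquad|\chi|+L|\chi'|+L^2|\chi''|\lesssim\vartheta,
\]
with $c=a_1/2$ or $c=|a_2-a_3|/2$, respectively. Thus $\tilde\ell=\tilde g/\tilde g'$ satisfies
\[
\tilde\ell(2\tau)=\frac{2L}{3+L\chi'/(1+\chi)}=\big(\tfrac23+O(\epsilon)\big)\ell(\tau),\qquad|\tilde\ell'(2\tau)|\le\tfrac13|L'|+O(\vartheta)\le\epsilon.
\]
Moreover $(\tilde g^2\tilde\ell^3)(2\tau_0)\simeq\kappa^2\vartheta^3=\kappa\vartheta$, so $\tilde g$ has an edge at some $\tilde\tau_0<2\tau_0$. Since $|(\log\tilde\ell)'|\le\epsilon\,(\log\tilde g^2\tilde\ell^3)'$, we find
\[
\tilde\ell(\tilde\tau_0)\le(C\kappa)^\epsilon\,\tilde\ell(2\tau_0)\le\tfrac34\ell(\tau_0).
\]
At an edge we have $m\simeq P\simeq\sqrt{\vartheta/\ell}$. For $g^0=(g,0,0)$, both $\|\T^Ng^0\|_1$ and $\max_j\|\Phi_j\T^Ng^0\|_\infty$ therefore grow at least like $(4/3)^{N/2}$. Hence $\rr>1$, and by Lemma~\ref{lem:sep} the gain is not finite. \qed

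\section{Global analysis: sufficiency in Theorems~\ref{thm:Y} and~\ref{thm:X}}\label{sec:suff}

\subsection{Plan of proof}

In this section $\alpha=0$. Let $\delta$ be the norm of $u_0$ in $Y$ or in $X$. We will define a continuous function $\eta(T)\ge[u]_T$ with $\eta(1+)\lesssim\delta$ and prove, for a fixed small $\eta_0>0$, the key estimate
\begin{align}\label{key}
\eta(T)\lesssim\delta+\eta(T)^2\qquad\text{whenever }\eta(T)\le\eta_0.
\end{align}
For small $\delta$, continuous induction and Proposition~\ref{prop:loc} then give $T_*=\infty$ and $\eta\lesssim\delta$.

We first fix some notation. With $R=t+|x|$, the difference in velocities yields, for $t\ge1$ and $j\ne k$,
\begin{align}\label{geo}
R\simeq\rho_j+t\simeq\rho_j+\rho_k,\qquad\sqrt R\lesssim\rho_j\lesssim R\lesssim\sqrt t\,\rho_j.
\end{align}
Nonlinear terms will be compared with
\[
\E=\frac1{\sqrt t\,R}\sum_j\frac1{\rho_j},\qquad
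\Psi=\frac1{\sqrt t\,R^{3/2}}+\sum_j\Big(\frac1{\sqrt R\,\rho_j^2}+\frac1{R\log(1+R)\,\rho_j}\Big).
\]
Using $\int R^{-1}\rho_j^{-1}\de x\lesssim t^{-1}\log(1+t)$, and the fact that $\rho_j\gtrsim R$ or $t\gtrsim R$ at each point, we obtain
\begin{align}\label{maj}
\|\E(t)\|_1\lesssim t^{-5/4},\qquad\|\Psi(t)\|_1\lesssim t^{-1},\qquad\rho_j^{-3}\lesssim\Psi,\qquad\E\lesssim R^{-1/4}\Psi.
\end{align}

Let $\Gamma$ be the heat kernel with diffusion coefficient $2\max_jd_j$, and let $\Gamma_i(x,t)=\Gamma(x+c_it,t)$. Then
\begin{align}\label{dom}
\big(1+|x+c_it|/\sqrt t\big)\big(G_i+\sqrt t\,|\partial_xG_i|\big)\lesssim\Gamma_i.
\end{align}
We also use the classical bound
\begin{align}\label{pot}
\int_0^\infty\Gamma(z+c\sigma,\sigma)\de\sigma\le\frac1{|c|},\qquad z\in\R,\ c\ne0.
\end{align}
For $j\ne i$ and $0\le\psi\in L^1(\R)$ it gives
\begin{align}\label{trans}
\int_1^t\!\int_\R\Gamma_i(x-y,t-s)\,\psi(y+c_js)\de y\de s\lesssim\|\psi\|_1.
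\end{align}

\subsection{Linear estimates}

To the problem $L_iz=S$, $z(1)=z_0$, we associate the \emph{source measure} $\nu$. It is the sum of $S\de y\de s$ and of the measure $z_0\de y$ on the line $s=1$. The \emph{local mass} is $M(t)=\nu\{\rho_i\le\sqrt t\}$. We measure source terms by
\[
\|S\|_{(i)}=\sup\Big\{r\int_1^t\!\int_{\rho_i(y,s)\ge r}\Gamma_i(x-y,t-s)|S(y,s)|\de y\de s:\ x\in\R,\ r>0,\ 1\le t\le9r^2\Big\}.
\]

\begin{lemma}\label{lem:lin}
\textup{(a)} We have $\|\Psi\|_{(i)}\lesssim1$.

\textup{(b)} Let $\omega>0$ be nonincreasing on $[1,\infty)$, with $\sqrt r\,\omega(r)$ nondecreasing. If $|z_0|\le\lambda\omega(\rho_i)/\rho_i$ at $t=1$ and $\|S/\omega(\rho_i)\|_{(i)}\le\lambda$, then $|z-MG_i|\lesssim\lambda\omega(\rho_i)/\rho_i$, uniformly in $\omega$.

\textup{(c)} If $\nu$ has finite total variation $\|\nu\|$, then
\[
\int_1^\infty\!\int_\R\frac{|z-MG_i|}{\sqrt t\,\rho_i}\de x\de t\lesssim\|\nu\|.
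\]
\end{lemma}

\begin{proof}
(a) On $\{\rho_i\ge r\}$ we have $R\gtrsim r+s$. The first term of $\Psi$ and the terms with $j=i$ therefore contribute at most a constant times
\[
r\int_1^{9r^2}\Big(\frac1{\sqrt s\,(r+s)^{3/2}}+\frac1{\sqrt{r+s}\;r^2}+\frac1{(r+s)\,r\log(2+r)}\Big)\de s\lesssim1.
\]
For $j\ne i$, the $j$-th term is bounded on $\{2^l\le R<2^{l+1}\}$ by $C2^{-l}\psi_l(y+c_js)$, where
\[
\psi_l(z)=\frac{2^{l/2}}{(|z|+2^{l/2})^2}+\frac{1_{|z|\le C2^l}}{(l+1)(1+|z|)},\qquad\|\psi_l\|_1\lesssim1.
\]
Apply~\eqref{trans} and sum over $2^l\gtrsim r$.

(b) Write $\rho=\rho_i(x,t)$ and $\rho'=\rho_i(y,s)$. Then $z-MG_i=\int_{s<t}k\de\nu$, where
\[
k=G_i(x-y,t-s)-1_{\rho'\le\sqrt t}\,G_i(x,t).
\]
In the co-moving frame, $G_i$ and its first derivatives in space and in time are bounded by constant multiples of $\sqrt t\rho^{-2}$, $\rho^{-2}$ and $\rho^{-3}$, respectively. The mean value theorem thus gives
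\begin{align}\label{ker}
|k|\lesssim\rho'\rho^{-2}\qquad\text{if }\rho'\le\rho/2.
\end{align}
Taking $t=9r^2$ and $x=-c_it$ in the definition of $\|\cdot\|_{(i)}$, and using the bound on $z_0$, we get $|\nu|\{r\le\rho'\le2r\}\lesssim\lambda\omega(r)$ for $r\ge1$. Summing over dyadic $r$, the region $\rho'\le\rho/2$ contributes at most
\[
C\lambda\rho^{-2}\sum_{r\le\rho}r\omega(r)\lesssim\lambda\omega(\rho)/\rho.
\]
In the region $\rho'>\rho/2$ we have $\omega(\rho')\lesssim\omega(\rho)$. There the first term of $k$ is controlled directly by the hypotheses, with $r=\rho/2$. The second term is $O(1/\rho)$ and is supported in the single shell $\rho/2<\rho'\le\rho$.

(c) Fix $(y,s)$. For $t\ge4\rho'^2$, estimate~\eqref{ker} gives $\int|k|\rho^{-1}\de x\lesssim\rho'/t$. For $s<t<4\rho'^2$ we have $\int|k|\rho^{-1}\de x\lesssim1/\rho'$, by~\eqref{dom} and $\rho'\le\rho\,(1+|x-y+c_i(t-s)|/\sqrt{t-s})$. The integral of these bounds against $t^{-1/2}\de t$ is $O(1)$. Now integrate with respect to $|\nu|$.
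\end{proof}

\subsection{Normal form}

Assume $[u]_T\le\eta\le\eta_0$. For $i\ne j$ let $P_{ij}=(c_j-c_i+(d_j-d_i)\partial_x)^{-1}$. This is a multiple of the identity or a convolution with a one-sided exponential. Since $\rho_k$ and $R$ are Lipschitz in $x$ and at least one, $P_{ij}$ preserves bounds by products of their powers. Moreover, $P_{ij}-(c_j-c_i)^{-1}$ is a multiple of $P_{ij}\partial_x$. From $L_i=L_j+P_{ij}^{-1}\partial_x$ we get
\[
L_iP_{ij}(u_j^2)=\partial_x(u_j^2)+P_{ij}\big(2u_jf_j-2d_j(\partial_xu_j)^2\big).
\]
Define $v_i=u_i-\sum_{j\ne i}\gamma_{ij}P_{ij}(u_j^2)$. Then
\begin{align}\label{uv}
|v-u|+\sqrt t\,|\partial_x(v-u)|\lesssim\eta^2\sum_j\rho_j^{-2}\lesssim\eta^2/R.
\end{align}
By~\eqref{geo}, each of the following is $O(\eta^2\E)$: the remainder in~\eqref{taylor}, $u_jf_j$, $(\partial_xu_j)^2$, $\partial_x(u_i^2-v_i^2)$ and $u_j^3-v_j^3$. For $j\ne k$ we have in the same way
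\[
u_ju_k=v_jv_k+\frac{\gamma_{kj}}{c_j-c_k}v_j^3+\frac{\gamma_{jk}}{c_k-c_j}v_k^3+O(\eta^2\E).
\]
Indeed, $v_jP_{kl}(u_l^2)$ is $O(\eta^3\E)$ for $l\ne j$, and equals $v_j^3/(c_j-c_k)+O(\eta^3\E)$ for $l=j$. Altogether,
\begin{align}\label{NF}
\begin{gathered}
L_iv_i=\gamma_{ii}\partial_x(v_i^2)+S_i,\qquad S_i=N_i+E_i,\qquad|E_i|\lesssim\eta^2\E,\\
N_i=\sum_jB_{ij}v_j^3+Q_i,\qquad Q_i=\sum_{j<k}q_{ijk}v_jv_k.
\end{gathered}
\end{align}
We extend $v$ and $S$ by zero to $t>T$. Let $z_i$ solve $L_iz_i=S_i$ with $z_i(1)=v_i(1)$. Denote its source measure by $\nu_i$ and its local mass by $M_i$, and write $\|\nu\|=\sum_i\|\nu_i\|$.

The function $\sqrt s\,\rho_i^{-2}(\cdot,s)$ is comparable to a Poisson kernel of width $\sqrt s$, and $\Gamma_i(\cdot,t-s)$ is dominated by one of width $\sqrt{t-s}$. Widths add under convolution. Hence, for $t\le T$,
\begin{align}\label{burg}
|v_i-z_i|=\Big|\gamma_{ii}\int_1^t\partial_xG_i(t-s)*v_i^2(s)\de s\Big|\lesssim\eta^2\frac{\sqrt t}{\rho_i^2}\int_1^t\frac{\de s}{\sqrt{s(t-s)}}\lesssim\eta^2\frac{\sqrt t}{\rho_i^2}.
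\end{align}

\subsection{Estimates on quadratic mixed terms}

\begin{lemma}\label{lem:mix}
Suppose $[u]_T+\|\nu\|\le\eta\le\eta_0$. Then $\|u(t)\|_1+\|v(t)\|_1\lesssim\eta$ for $t\le T$. On $[1,T]$ there are functions $w_i=(1+O(\eta))v_i$ whose source measures $\tilde\nu_i$ with respect to $L_i$ satisfy $\|\tilde\nu_i-\nu_i\|\lesssim\eta^2$. For $j\ne i$,
\begin{align}
\iint|v_iv_j|\de x\de t&\lesssim\eta^2,\label{I1}\\
\int_1^t\Gamma_i(t-s)*|v_j(s)|\de s&\lesssim\eta&&(t\ge1),\label{I2}\\
\int_{t/2}^t\Gamma_i(t-s)*|\partial_xv_j(s)|\de s&\lesssim\eta t^{-1/2}&&(8\le t\le T).\label{I3}
\end{align}
\end{lemma}

\begin{proof}
The $L^1$ bounds follow from $\|z_i(t)\|_1\le\|\nu_i\|$,~\eqref{uv} and~\eqref{burg}. The Cole--Hopf transform
\[
w_i=\phi_iv_i,\qquad\phi_i=\exp\Big(\frac{\gamma_{ii}}{d_i}\int_{-\infty}^xv_i\de y\Big)=1+O(\eta),
\]
turns~\eqref{NF} into
\begin{align}\label{CH}
L_iw_i=\phi_iS_i+\frac{\gamma_{ii}}{d_i}w_i\int_{-\infty}^xS_i\de y.
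\end{align}
This gives the bound on $\tilde\nu_i-\nu_i$.

Now $|v_j(x,t)|\lesssim\int_{s<t}\Gamma_j(x-y,t-s)\de|\tilde\nu_j|$, so it suffices to prove~\eqref{I1} and~\eqref{I2} for point sources. For sources at times $s$ and $s'$, the $x$-integral in~\eqref{I1} has the form $\Gamma(\mathrm{const}+(c_i-c_j)t,2t-s-s')$, and~\eqref{pot} applies. For~\eqref{I2} we use
\begin{align}\label{semi}
\big(\Gamma_i(t-s)*\Gamma_j(s-s')\big)(x)=\Gamma\big(x+c_i(t-s)+c_j(s-s'),\,t-s'\big),
\end{align}
whose integral in $s$ is at most $|c_i-c_j|^{-1}$. Since~\eqref{semi} is also $O((t-s')^{-1/2})$, its integral against $(s-s')^{-1/2}\de s$ is $O((t-s')^{-1/4})$.

It remains to prove~\eqref{I3}. At each point, one of the two weights belonging to a product $v_kv_l$ with $k\ne l$ is $\gtrsim s$. Therefore $\|N_j(s)\|_1$, $\|S_j(s)\|_1$ and $\|L_jw_j(s)\|_1$ are $O(\eta^2/s)$. Duhamel's formula on $[s/2,s]$ gives $\|\partial_xw_j(s)\|_1\lesssim\eta s^{-1/2}$ for $s\ge2$. The same bound holds for $\partial_xv_j$, because
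\begin{align}\label{vw}
|\partial_xv_j|\lesssim|\partial_xw_j|+s^{-1/2}|v_j|.
\end{align}
It follows that $\|\partial_xN_j(s)\|_1\lesssim\eta^2s^{-3/2}$. By~\eqref{CH}, $L_jw_j=\tilde N_j+\phi_jE_j$ with $\|\partial_x\tilde N_j(s)\|_1\lesssim\eta^2s^{-3/2}$ for $s\ge2$.

Represent $\partial_xw_j$ by Duhamel's formula from time $t/4$. Place the derivative on $\tilde N_j$ in the corresponding term, and on the kernel in the other two. The two integral bounds for~\eqref{semi} give
\[
\int_{t/2}^t\Gamma_i(t-s)*|\partial_xw_j(s)|\de s\lesssim\frac{\|w_j(t/4)\|_1}{\sqrt t}+\int_{t/4}^t\Big(\|\partial_x\tilde N_j(s')\|_1+\frac{\|E_j(s')\|_1}{(t-s')^{1/4}}\Big)\de s'\lesssim\frac\eta{\sqrt t}.
\]
Together with~\eqref{vw} and~\eqref{I2}, this proves~\eqref{I3}.
\end{proof}

\subsection{Reduction to the delay system}

Put $\lambda_{ii}=1$ and $\lambda_{ij}=2$ for $i\ne j$. At a point $(y,s)$ let $\theta_i=2\log\rho_i$ and $\zeta_j=\rho_j/\sqrt s\ge1$. For $i\ne j$,~\eqref{geo} gives $s/\zeta_j\lesssim\rho_i\lesssim s\zeta_j$. Hence, for all $i$ and $j$,
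\begin{align}\label{del1}
|\theta_i-\lambda_{ij}\log s|\lesssim\zeta_j.
\end{align}
With $\xi=(y+c_js)/\sqrt s$ we have $\zeta_j=\max\{1,|\xi|\}$ and $\rho_j^{-3}\de y\de s=\zeta_j^{-3}\de\xi\de(\log s)$. So~\eqref{del1} implies
\begin{align}\label{del2}
\iint\big|1_{\theta_i\le\sigma}-1_{\lambda_{ij}\log s\le\sigma}\big|\,\rho_j^{-3}\de y\de s\lesssim\int_\R\zeta_j^{-2}\de\xi\lesssim1,
\end{align}
uniformly in $\sigma$. We define the real amplitudes $m_j$ of the solution by
\begin{align}\label{defm}
a_j\,m_j(\log t)^3=t\int_\R v_j(x,t)^3\de x.
\end{align}
Note that $|m|\lesssim[u]_T$ and $t\int G_j^3\de x=a_j$.

\begin{proposition}\label{prop:red}
Let $[u]_T\le\eta\le\eta_0$. If $q\ne0$, assume also that $[u]_T+\|\nu\|\le\eta$. Put $\Delta=\|u_0\|_*+\eta^2$. Then $\|S_i\|_{(i)}\lesssim\eta^2$ and, for $1\le t\le T$ and $\sigma\ge0$,
\begin{gather}
[u]_T\lesssim\sup_{[1,T]}|M|+\Delta,\qquad|m(\log t)-M(t)|\lesssim\eta^{2/3}\Delta^{1/3},\label{R1}\\
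\nu_i\{\theta_i\le\sigma,\ s\le t\}=\int_{|x|\le\re^{\sigma/2}}u_{0,i}\de x+\sum_jb_{ij}\int_0^{\min\{\sigma/\lambda_{ij},\,\log t\}}m_j^3+O(\Delta).\label{R2}
\end{gather}
Consequently, for $0\le\tau\le\log T$,
\begin{align}\label{R3}
m(\tau)-\B[m^3](\tau)=\int_{|x|\le\re^{\tau/2}}u_0\de x+O\big(\eta^{2/3}\Delta^{1/3}\big).
\end{align}
\end{proposition}

\begin{proof}
Since $\rho_i\lesssim\rho_j+\rho_k$ for $j\ne k$, we have $\rho_i|Q_i|\lesssim\eta\sum_{j\ne i}|v_j|$. So~\eqref{I2} bounds $\|Q_i\|_{(i)}$ by $C\eta^2$ when $q\ne0$. The rest of $S_i$ is $O(\eta^2\Psi)$, and hence $\|S_i\|_{(i)}\lesssim\eta^2$. Lemma~\ref{lem:lin}(b) with $\omega=1$, together with~\eqref{burg}, gives
\begin{align}\label{prof}
|v_i-M_iG_i|\lesssim\Delta/\rho_i.
\end{align}
As $\Delta\lesssim\eta$, evaluation at $x=-c_it$ shows that $|M|\lesssim\eta$. Thus $|v_i^3-M_i^3G_i^3|\lesssim\eta^2\Delta\rho_i^{-3}$. Integrating and taking cube roots proves the second bound in~\eqref{R1}.

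For the first bound, in view of~\eqref{uv} and~\eqref{prof}, only $\partial_xv_i$ remains to be estimated. For $s\ge t/8$,
\[
\rho_i(x,t)\lesssim\rho_i(y,s)\big(1+|x-y+c_i(t-s)|/\sqrt{t-s}\big).
\]
By~\eqref{dom}, the weight can therefore be moved inside Duhamel integrals over such $s$. For $t\le8$ this gives $\rho_i|\partial_xv_i|\lesssim\Delta$. For $t\ge8$ we start at time $t/2$ and obtain
\[
\rho_i|\partial_xv_i(t)|\lesssim\frac{\|(\rho_iv_i)(t/2)\|_\infty}{\sqrt t}+\int_{t/2}^t\frac{\|\rho_i(\gamma_{ii}\partial_x(v_i^2)+E_i)(s)\|_\infty}{\sqrt{t-s}}\de s+\int_{t/2}^t\Gamma_i(t-s)*\big(\rho_i|\partial_xN_i|\big)(s)\de s.
\]
The numerator in the first integral is $O(\eta^2/s)$. In the second integral,
\[
\rho_i|\partial_xN_i|\lesssim\eta^3s^{-3/2}+\sum_{j\ne i}\big(\eta^3\rho_j^{-2}+\eta s^{-1/2}|v_j|+\eta|\partial_xv_j|\big),
\]
where the last two terms occur only if $q\ne0$. By~\eqref{trans},~\eqref{I2} and~\eqref{I3}, both integrals are $O(\eta^2t^{-1/2})$. This proves~\eqref{R1}.

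In~\eqref{R2}, the initial part of $\nu_i$ gives the first term up to $O(\Delta)$. The terms $Q_i$ and $E_i$ have space-time $L^1$ norm $O(\eta^2)$, by~\eqref{I1} and~\eqref{maj}. The cubes give the sum, by~\eqref{del2} and~\eqref{defm}. Finally,~\eqref{R3} follows from~\eqref{R1} and from~\eqref{R2} with $\sigma=\log t=\tau$.
\end{proof}

\subsection{The key estimate for data in $Y$}

Assume that $q=0$ and that~\eqref{P} has finite gain. Let $\delta=\|u_0\|_Y$ and $\eta=[u]_T$. By~\eqref{R3}, the finite gain and~\eqref{R1},
\[
\eta\lesssim\delta+\eta^2+\eta^{2/3}(\delta+\eta^2)^{1/3}.
\]
Young's inequality gives~\eqref{key}. Hence~\eqref{RDA} is $Y$-stable. \qed

\subsection{The key estimate for data in $X$}

Assume~\eqref{S} and $\rr<1$. Let $\delta=\|u_0\|_X$ and
\[
\eta=\eta(T)=[u]_T+\|\nu\|+\sum_{j\in J}\int_1^T\!\int_\R\zeta_j|v_j|^3\de y\de s.
\]
This quantity is finite and continuous in $T$, since $S$ and $\zeta_j|v_j|^3$ are $O((1+|y|)^{-2})$ on compact time intervals. Suppose $\eta\le\eta_0$. Norms of functions of $\tau$ are taken over $(0,\log T)$.

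Let $\tilde M_i(\tau)=\tilde\nu_i\{\theta_i\le\tau\}$ be the local mass of $w_i$ at time $\re^\tau$. Then $|\tilde M|\lesssim\eta$ and
\[
\zeta_j\big|v_j^3-\tilde M_j(\log s)^3G_j^3\big|\lesssim\eta\,\zeta_j|v_j|^3+\eta^2\,\frac{|w_j-\tilde M_j(\log s)G_j|}{\sqrt s\,\rho_j}.
\]
For $j\in J$ the right-hand side has integral $O(\eta^2)$, by Lemma~\ref{lem:lin}(c). Therefore
\begin{align}\label{cube}
\|m_j^3-\tilde M_j^3\|_1\lesssim\eta^2,\qquad\iint\zeta_j|v_j|^3\lesssim\|\tilde M_j^3\|_1+\eta^2,\qquad j\in J.
\end{align}

By Lemma~\ref{lem:mix}, the measure $\nu_i'=\tilde\nu_i-\sum_jB_{ij}v_j^3\de y\de s$ satisfies
\[
\|\nu_i'\|\lesssim\|v(1)\|_1+\eta^2\lesssim\min\{\eta,\ \delta+\eta^2\}.
\]
Let $F_i^0(\tau)=\nu_i'\{\theta_i\le\tau\}$, which vanishes for $\tau<0$, and let $F(\tau)=\int_{\tau-1}^\tau F^0$. Then $F(0)=0$, and $\|F'\|_1$, $\|F-F^0\|_1$ and $\|F-F^0\|_\infty$ are all $O(\|\nu'\|)$. For $\mu=F+\B[m^3]$ we have
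\[
\mu_i-\tilde M_i=F_i-F_i^0+\sum_{j\in J}B_{ij}\iint\big(1_{\lambda_{ij}\log s\le\tau}-1_{\theta_i\le\tau}\big)v_j^3\de y\de s.
\]
By~\eqref{del1} and Fubini's theorem, $\|\mu-\tilde M\|_1+\|\mu-\tilde M\|_\infty\lesssim\eta$. Hence $\|\mu^3-\tilde M^3\|_1\lesssim\eta^3$, and~\eqref{cube} gives $\|\mu_j^3-m_j^3\|_1\lesssim\eta^2$ for $j\in J$.

Thus $\mu$ solves~\eqref{P} with the forcing $F+\B[m^3-\mu^3]$. This forcing vanishes at zero, and its derivative has $L^1$ norm $O(\delta+\eta^2)$. Lemma~\ref{lem:ISS} yields $\|\mu_j^3\|_1\lesssim\delta+\eta^2$ for $j\in J$. By~\eqref{cube} the same bound holds for $\iint\zeta_j|v_j|^3$, and then by~\eqref{NF} and~\eqref{I1} for $\|\nu\|$. Since $|M|\le\|\nu\|$, it holds for $[u]_T$ by~\eqref{R1}. This proves~\eqref{key}. The bound on $\|u(t)\|_1$ is part of Lemma~\ref{lem:mix}, so~\eqref{RDA} is $X$-stable. \qed

\section{Necessity in Theorems~\ref{thm:Y} and~\ref{thm:X}}\label{sec:nec}

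In this section we assume that~\eqref{RDA} is $X$-stable or $Y$-stable. Constants may depend on $C_*$.

\subsection{Pure squares}

Fix $j$, and choose a sign $\varsigma$ with $\varsigma\alpha_{jj}\ge0$. Take $u_0=\varsigma\delta G_j(\cdot,1)e_j$ with $\delta$ small, so that $[u]_\infty\lesssim\delta$. By~\eqref{geo}, all terms of $f$ other than the pure squares are $O(\delta^2\sqrt t\,\E)$. In Duhamel's formula they contribute at most
\[
C\delta^2\int_1^t(t-s)^{-1/2}s^{-3/4}\de s\lesssim\delta^2t^{-1/4}.
\]
For $k\ne j$ and $t\ge4$ we also have $\int_1^tG_j(t-s)*\rho_k^{-2}(s)\de s\lesssim t^{-1/4}$. To see this, use $G_j(t-s)\lesssim t^{-1/2}$ for $s\le\sqrt t$, and use~\eqref{trans} with $\psi(z)=\max\{|z|,t^{1/4}\}^{-2}$ for $s\ge\sqrt t$. Hence
\[
\varsigma u_j\ge\delta G_j-C\delta^2t^{-1/4},\qquad t\ge4.
\]
Let $T=\delta^{-3}$. Then $|u_j|\gtrsim\delta T^{-1/2}$ on the box $T\le t\le2T$, $|x+c_jt|\le\sqrt T$, whose area is $2T^{3/2}$.

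Test the $i$-th equation with $\chi=\chi_0((x+c_jt)/\sqrt T,t/T)$, where $\chi_0\ge0$ is a fixed nonzero test function and $\chi$ is supported in this box. Both for $i=j$ and for $i\ne j$ we have $|u_iL_i^*\chi|\lesssim\delta T^{-3/2}$. On the box, $|f_i-\alpha_{ij}u_j^2|\lesssim\delta^2T^{-3/2}$. It follows that $|\alpha_{ij}|\delta^2\sqrt T\lesssim\delta$, that is, $|\alpha_{ij}|\lesssim\sqrt\delta$. Hence $\alpha=0$, and the estimates of \S\ref{sec:suff} are available.

\subsection{Realizing solutions of the delay system}\label{sec:real}

Let $F\colon[0,\infty)\to\R^n$ be smooth and vanish near zero, with $F'$ of compact support. In this subsection, $O$-terms may depend on $F$ and on a fixed $\Theta>0$. Put
\[
u_0(x)=\delta^3|x|^{-1}F'(2\delta^2\log|x|)\quad\text{for }|x|\ge1,\qquad u_0(x)=0\quad\text{for }|x|<1.
\]
Then $\|u_0\|_*=O(\delta^3)$, $\|u_0\|_1=\delta\|F'\|_1$ and $\int_{|x|\le\re^{\tau/2}}u_0\de x=\delta F(\delta^2\tau)$. Stability gives $[u]_\infty=O(\delta)$.

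Let $T\le\re^{\Theta/\delta^2}$. The cubes in $S$ have space-time $L^1$ norm $O(\delta^3\log T)=O(\delta)$. By~\eqref{I1}, $\|\nu\|\le O(\delta)+C\|\nu\|^2$ as long as $\|\nu\|$ is small. Continuity in $T$ gives $\|\nu\|=O(\delta)$. So Proposition~\ref{prop:red} applies with $\eta=O(\delta)$ and $\Delta=O(\delta^2)$.

By~\eqref{R3}, the uniformly bounded functions $m^\delta(\tau)=\delta^{-1}m(\tau/\delta^2)$ solve~\eqref{P} on $[0,\Theta]$ with forcing $F+O(\delta^{1/3})$. Two solutions of~\eqref{P} with a common bound satisfy
\begin{align}\label{gron}
|m-\tilde m|(\tau)\le|F-\tilde F|(\tau)+C\int_0^\tau|m-\tilde m|.
\end{align}
By Gronwall's lemma, $m^\delta$ converges uniformly as $\delta\to0$ to the solution $m^0$ of~\eqref{P} with forcing $F$. Since $\Theta$ is arbitrary, $m^0$ is global.

\emph{The $Y$-stable case.} Since $\|u_0\|_Y=\delta\|F\|_\infty+O(\delta^3)$, we obtain $\|m^0\|_\infty\le C\|F\|_\infty$ with $C$ independent of $F$. Every forcing in $L^\infty(0,\Theta)$ is an $L^1$ limit of forcings of the above kind with no larger supremum. By~\eqref{gron} the bound passes to the limit. So~\eqref{P} has finite gain.

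\emph{The $X$-stable case.} Let $g$ be the input of $m^0$. We claim that, with $C$ independent of $F$,
\begin{align}\label{transit}
\int_\tau^{2\tau}|g|\le C\|F'\|_1\qquad\text{whenever }\operatorname{supp}F'\subset(0,\tau).
\end{align}
Put $t=\re^{\tau/\delta^2}$ and $t'=\re^{\sigma/\delta^2}$, where $\tau<\sigma\le2\tau$, and consider
\[
H_i^\delta(\sigma)=\frac1\delta\int_\R\exp\Big(-\frac{(y+c_it)^2}{4d_i(t'-t)}\Big)z_i(y,t)\de y.
\]
The exponential is monotone in $\sigma$ and takes values in $[0,1]$. So the variation of $H_i^\delta$ is at most $\delta^{-1}\|z_i(t)\|_1$. By $X$-stability,~\eqref{uv} and~\eqref{burg}, this is at most $C\|F'\|_1+O(\delta)$.

On the other hand, $\delta H_i^\delta(\sigma)/\sqrt{4\pi d_i(t'-t)}$ is the value at $(-c_it',t')$ of the linear solution whose source measure is $\nu_i$ restricted to $s\le t$. We have $t/t'\to0$ as $\delta\to0$. Lemma~\ref{lem:lin}(b) and~\eqref{R2} therefore give
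\[
\lim_{\delta\to0}H_i^\delta(\sigma)=F_i(\sigma)+b_{ii}\int_0^\tau(m_i^0)^3+\sum_{j\ne i}b_{ij}\int_0^{\sigma/2}(m_j^0)^3.
\]
The $\sigma$-derivative of this limit is $g_i$. Lower semicontinuity of the variation proves~\eqref{transit}.

Now take $F'=\varphi(\cdot-\ell)e_j$ with $\ell$ large, where $0\le\varphi\in C_c^\infty(0,1)$ has integral one. If $B_{jj}>0$, then $m^0$ blows up before $2\ell$, which is impossible. If $B_{jj}=0$, then $m^0=e_j$ on $[\ell+1,2\ell]$. In that case~\eqref{transit} with $\tau=2\ell$ gives $|b_{ij}|(\ell-1)\le C$ for all $i\ne j$, so $j\notin J$. This proves~\eqref{S}.

Finally, let $g^0\in C_c^\infty((0,\infty),\R^n)$. Lemma~\ref{lem:sep} and~\eqref{transit} with $\tau=\frac342^N\ell$ give $\|\T^Ng^0\|_1\le C\|g^0\|_1$ for all $N\ge1$. By density, $\sup_N\|\T^N\|<\infty$. This completes the proof of Theorem~\ref{thm:X}. \qed

\subsection{Quadratic mixed terms for data in $Y$}

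It remains to show that $Y$-stability forces $q=0$. Fix $j$, and define a matrix $A$ by $A_{ik}=q_{ijk}/(c_j-c_k)$ for $k\ne j$ and $A_{ij}=0$. We will give $u_j$ an odd, nonintegrable tail, and show that the local masses then follow a linear equation with matrix $\pm A$.

\emph{The data.} Fix a sign $\varsigma$, a number $\Lambda_0>0$ and a smooth $F\colon[0,\infty)\to\R^n$ with compact support in $(0,\infty)$ and $|F|\le1$. We choose $\epsilon$ small, and then $\delta$ small depending on $\epsilon$. Implied constants may depend on $F$ and $\Lambda_0$, but not on $\epsilon$ or $\delta$. For $r\ge1$ put
\[
\omega(r)=\Big(\frac1\delta+\frac{\log r}\epsilon\Big)^{-1},\qquad\Lambda(r)=\int_1^r\frac{\omega(s)}s\de s=\epsilon\log\Big(1+\frac\delta\epsilon\log r\Big).
\]
The function $r^{1/4}\omega(r)$ is nondecreasing, and
\begin{align}\label{om}
\delta R^{-1/4}\le\omega(R)\le\frac\epsilon{\log(1+R)},\qquad\omega(\rho_k)\simeq\omega(R),\qquad\Lambda(t)-\Lambda(\sqrt t)\le\epsilon.
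\end{align}
Define $T$ by $\Lambda(T)=\Lambda_0$. For small $\delta$ we have $\omega(T)=\delta\re^{-\Lambda_0/\epsilon}\ge\delta^2$ and $\delta^2\log T\le\epsilon$.

Let $U_0(x)=\varsigma\omega(|x|)/x$ for $|x|\ge1$, interpolated linearly on $[-1,1]$. We take
\[
u_0(x)=U_0(x+c_j)e_j+1_{|x|\ge1}\,\frac{\delta\,\omega(|x|)}{2|x|}F'(\Lambda(|x|)).
\]
The second term has integral $\delta F(\Lambda(r))$ over $[-r,r]$. Thus $\|u_0\|_Y$ and $[u]_\infty$ are at most $C_1\delta$, where $C_1$ is independent of $F$, $\Lambda_0$ and $\epsilon$. Let $U$ solve $L_jU=0$ with $U(1)=U_0(\cdot+c_j)$. Its local mass vanishes by symmetry, so Lemma~\ref{lem:lin}(b) gives $|U|\lesssim\omega(R)/\rho_j$.

\emph{The profile.} Let $W(T')$ be the supremum of $|Q|/(\omega(R)\Psi)$ over $\R\times[1,T']$, for $T'\le T$. The quotient is continuous and tends to zero as $|x|\to\infty$, uniformly for $t\le T$. So $W$ is continuous, and $W(1)\lesssim\delta$.

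The rest of $S$ is $O(\delta\omega(R)\Psi)$. For $E$ this follows from~\eqref{maj} and~\eqref{om}. For $v_k^3$, either $\rho_k\gtrsim R$ and $\rho_k^{-3}\lesssim R^{-1/2}\Psi$, or $R\lesssim T$ and $\omega(R)\gtrsim\delta^2$. Put $p_k=\sqrt t\rho_k^{-2}$ and $h_k=\omega(R)/\rho_k$. Lemma~\ref{lem:lin}(b) and~\eqref{burg} give, for $t\le T'$,
\begin{align}\label{prof2}
|v_k-1_{k=j}U-M_kG_k|\lesssim\delta^2p_k+(\delta+W)h_k.
\end{align}
As long as $W\le1$, evaluation at $x=-c_kt$ shows that $|M_k|\lesssim\delta$, and hence $|M_kG_k|\lesssim\delta p_k$. For $k\ne l$,~\eqref{geo} and~\eqref{om} give
\begin{align}\label{prod}
p_kp_l\lesssim\E\lesssim\delta^{-1}\omega(R)\Psi,\qquad p_kh_l\lesssim\omega(R)\Psi,\qquad h_kh_l\lesssim\epsilon\,\omega(R)\Psi.
\end{align}
Inserting~\eqref{prof2} into $Q$, we obtain $W\lesssim\delta+\epsilon W$ as long as $W\le1$. Hence $W(T)\lesssim\delta$.

Now~\eqref{prof2} shows that $|M|\le C_2\delta$ on $[1,T]$, with $C_2$ independent of $F$, $\Lambda_0$ and $\epsilon$. Together with~\eqref{prod}, it also shows that
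\[
Q_i=U\sum_{k\ne j}q_{ijk}M_kG_k+O\big(\delta^2\E+\delta\epsilon\,\omega(R)\Psi\big).
\]

\emph{The masses.} By~\eqref{maj}, the last error term has integral $O(\delta\epsilon)$ over $\R\times[1,T]$. The same is true of $E_i$ and of the cubes. The initial values contribute $\delta F_i(\Lambda(t))+O(\delta\epsilon)$ to $M_i(t)$.

For the main term, note that $\rho_j\gtrsim s/\zeta_k$ implies $|UM_kG_k|\lesssim\delta^2\rho_k^{-3}$. By~\eqref{del2} we may therefore integrate it over $\{\lambda_{ik}\log s\le\log t\}$ instead of $\{\theta_i\le\log t\}$, at a cost $O(\delta^2)$. The integral $\int UG_k\de y$ is a Gaussian average of $U_0$ with centre $(c_j-c_k)s$ and variance $O(s)$. Since $|U_0'|\lesssim\delta(1+|x|)^{-2}$,
\[
\int_\R UG_k\de y=\frac{\varsigma\,\omega(s)}{(c_j-c_k)s}\big(1+O(\delta/\epsilon)\big)+O(\delta s^{-3/2}).
\]
By the last bound in~\eqref{om}, the time integration can be extended to $s\le t$ at a cost $O(\delta\epsilon)$. We arrive at
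\[
M(t)=\delta F(\Lambda(t))+\varsigma\int_1^tAM(s)\de\Lambda(s)+O(\delta\epsilon),\qquad1\le t\le T.
\]

\emph{Conclusion.} Let $\mu$ solve $\mu(\Lambda)=F(\Lambda)+\varsigma\int_0^\Lambda A\mu$. Gronwall's lemma gives $|M(t)/\delta-\mu(\Lambda(t))|\lesssim\epsilon$. Since $\epsilon$ and $\Lambda_0$ are arbitrary, $|\mu|\le C_2$ on $[0,\infty)$. By approximation this holds for every continuous $F$ with $|F|\le1$.

Constant forcings show that $\re^{\varsigma\Lambda A}$ is bounded for both signs. Hence $A$ is diagonalizable over $\mathbb C$ with imaginary spectrum. If $Ap=\ri\xi p$ with $p\ne0$, then $\varsigma=1$ and $F=\re^{\ri\xi\Lambda}p$ give $\mu=(1+\ri\xi\Lambda)\re^{\ri\xi\Lambda}p$. Its real and imaginary parts must be bounded, so $\xi=0$. Thus $A=0$ for every $j$, that is, $q=0$. Together with \S\ref{sec:real}, this completes the proof of Theorem~\ref{thm:Y}. \qed

\section{Future outlook}\label{sec:out}

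Theorem~\ref{thm:Y} covers every nonlinearity. Theorem~\ref{thm:X} leaves open the case in which $\rr=1$ and the numbers $\|\T^N\|$ are bounded. Both outcomes occur at $\rr=1$. The nonlinearity $f=(u_2^3-u_1^3,u_1^3-u_2^3)$ is $Y$-stable by Proposition~\ref{prop:K}, and $\|u_1\|_1+\|u_2\|_1$ does not increase, so it is $X$-stable. On the other hand, if $K$ is nonnegative with $\spr K=1$ and unbounded powers, then $X$-stability fails by~\eqref{mass} and Theorem~\ref{thm:X}.

Our necessity statements concern estimates that are linear in the $X$- or $Y$-norm of the data, which is also the type of estimate that the proof in~\cite{RS2} provides for its norm. They do not assert blow-up. It would be interesting to know when growth in~\eqref{P} leads to blow-up in~\eqref{RDA}, and whether the thresholds change for data that are small in a more strongly weighted norm.

\end{document}
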